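\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Generating and counting smooth numbers in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integers up to $x$ that have no prime factor larger than $y$, where $x$ and $y$ are given in binary. We show that such an integer can be drawn exactly uniformly, together with its factorization, in expected polynomial time and with $(\log x)^{1+o(1)}$ primality tests. We also show that the number of such integers can be computed deterministically, to relative error $\varepsilon$, in time polynomial in $\log x$ and $1/\varepsilon$. Both results are unconditional and hold for all $2\le y\le x$.
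\end{abstract}

\maketitle

\section{Introduction}

A positive integer is \emph{$y$-smooth} if none of its prime factors exceeds $y$. The number $\Psi(x,y)$ of $y$-smooth integers up to $x$ is a classical object of analytic number theory, and it governs the running time of many algorithms for factoring and discrete logarithms. Its size is well understood. With $u=\log x/\log y$ and $\rho$ the Dickman function, Hildebrand \cite{Hil} proved that $\Psi(x,y)\sim x\rho(u)$ when $\log y\ge(\log\log x)^{5/3+\delta}$. Hildebrand and Tenenbaum \cite{HT} gave a saddle-point formula, involving all primes up to $y$, that holds uniformly.

The associated computational problems are less well understood. One of them is random generation. Bach \cite{Bach} showed how to draw a uniform integer of a given size, together with its factorization, using $O(\log x)$ primality tests. Kalai \cite{Kal} found a simpler method that uses $O((\log x)^2)$ tests. Discarding the outputs that are not smooth costs a factor $x/\Psi(x,y)$, which can be exponential in $\log x$. Bach and Sorenson \cite{BS} took up the smooth case. Their exact algorithm needs $O(\Psi(x,y)\log\log y)$ arithmetic operations. A variant needs $O((\log x)^3/\log\log x)$ operations, but its output is not exactly uniform and its analysis is heuristic.

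The other problem is counting. Algorithms that evaluate asymptotic formulae \cite{HS,Sor,Suz} inherit the error terms of these formulae, so their accuracy cannot be prescribed. Bernstein \cite{Ber} and Parsell and Sorenson \cite{PS} compute rigorous bounds of any desired tightness, at a cost that grows like a power of $y$. To our knowledge, it has remained open whether either problem can be solved in time polynomial in $\log x$ for all $y$.

We show that both can. Theorem~\ref{thm:sample} gives an exactly uniform sampler whose number of primality tests is within a factor $(\log\log x)^2$ of Bach's bound, for every $y$. Theorem~\ref{thm:det} gives a deterministic fully polynomial approximation scheme for $\Psi(x,y)$. Theorem~\ref{thm:rand} gives a randomized scheme with small exponents.

Our starting point is the method of Betz, Sch\"afer and Zeindler \cite{BSZ} for permutations without long cycles. They write the generating function as an exponential and tilt it to a saddle point that moves with the size of the system. This compares a singularly conditioned permutation with independent Poisson variables. We apply the same device with prime powers in place of cycles, and turn the comparison into an algorithm. Two difficulties are new. There are too many primes to list, so neither the saddle point nor the normalizing constant is known exactly. Moreover, plain rejection from the Poisson model wastes a power of $\log x$.

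Several other ideas are borrowed. In number theory the tilt goes back to Rankin, and the tilted model is studied in \cite{BT}. Sampling from a tilted model is the Boltzmann principle \cite{DFLS,BL}. Arratia \cite{Arr} builds nearly uniform integers from a Poisson process and one extra prime. Conditioning in stages is due to Arratia and DeSalvo \cite{AD}, and we combine it with Huber's Bernoulli factory \cite{Hub}. The deterministic scheme combines the exponential formula with compression techniques for knapsack counting \cite{GKM,Hal} and with the analytic method for counting primes \cite{LO,But}.

Section~\ref{sec:results} fixes the model of computation and states the theorems. Section~\ref{sec:saddle} introduces the Poisson model and proves the estimates on which the randomized algorithms rest. The algorithms are described and analysed in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

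\subsection{Notation and conventions}
Throughout, $x\ge y\ge2$ are integers, and $\ell\ge2$ is the number of binary digits of $x$. The letter $p$ denotes a prime. We write $S(x,y)$ for the set of $y$-smooth integers in $[1,x]$. The constants implied by $O$, $\ll$ and $\gg$ are absolute and effective.

Randomized algorithms have access to independent fair bits. A \emph{step} is one of the following:
\begin{itemize}
\item an arithmetic operation, or the evaluation of an elementary function, on numbers with polynomially many digits;
\item a primality test of an integer not exceeding $y$;
\item a draw from the uniform distribution on an interval of integers;
\item a draw from a distribution on the nonnegative integers that has mean $O(\ell)$ and whose probabilities are given by elementary formulae.
\end{itemize}
Every step can be carried out exactly in expected polynomial time. For primality this is \cite{AKS}. For the last item, reveal the digits of a uniform variable one at a time and compare it with the distribution function, computed to increasing accuracy. The chance that a given comparison needs more than $k$ digits is $O(2^{-k})$.

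\subsection{Random generation}

\begin{thm}\label{thm:sample}
There is a randomized algorithm that, given $x$ and $y$, returns an exactly uniform element of $S(x,y)$ together with its prime factorization. It takes an expected $O(\ell(\log\ell)^2)$ steps. In particular, its expected running time is polynomial in $\log x$.
\end{thm}

The bound does not depend on $y$. Three regimes show how it compares with earlier methods.\\
(1) If $u$ is bounded, a positive proportion of integers is smooth. Rejection from Bach's algorithm then needs only $O(\ell)$ primality tests, slightly fewer than our bound.\\
(2) If $y\le(\log x)^{O(1)}$, the primes can be listed. One then faces a knapsack problem with polynomially many items, to which the methods of \cite{Dyer,GKM} apply.\\
(3) In between lies the range $y=\exp(c\sqrt{\log x\log\log x})$ used by factoring algorithms. Here $y$, $\Psi(x,y)$ and $x/\Psi(x,y)$ are all superpolynomial, so listing, enumeration and rejection all fail to give polynomial time.

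\subsection{Counting}

\begin{thm}\label{thm:det}
There is a deterministic algorithm that, given $x$, $y$ and $\varepsilon\in(0,1)$, returns a rational number $\Psi^*$ with
\[
\Psi(x,y)\le\Psi^*\le(1+\varepsilon)\Psi(x,y)
\]
in time polynomial in $\log x$ and $1/\varepsilon$.
\end{thm}

The degree of this polynomial is large, and we have not tried to reduce it. Randomness gives a much better bound.

\begin{thm}\label{thm:rand}
There is a randomized algorithm that, given $x$, $y$ and $\varepsilon\in(0,1)$, takes an expected $O(\varepsilon^{-2}\ell^2)$ steps and, with probability at least $3/4$, returns $\Psi(x,y)$ with relative error at most $\varepsilon$.
\end{thm}

\begin{rem}
(1) For $x\ge4$ we have $\pi(x)-\pi(\lfloor x/2\rfloor)=x-\Psi(x,\lfloor x/2\rfloor)$. So a running time polynomial in $\log x$ and $\log(1/\varepsilon)$ in Theorem~\ref{thm:det} would allow one to compute $\pi(x)$ exactly in polynomial time.\\
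(2) The proof of Theorem~\ref{thm:det} applies to the integers composed of primes from any set whose counting function can be approximated as in Lemma~\ref{lem:pi}.\\
(3) No zero-free region for the zeta function is used in Theorem~\ref{thm:det}. In Theorem~\ref{thm:sample}, the formula of Hildebrand and Tenenbaum is needed only for the running time and not for uniformity.
\end{rem}

\section{Euler products and the saddle point}\label{sec:saddle}

Let $\caQ$ be the set of prime powers $q=p^k$ with $p\le y$ and $k\ge1$. For $\sigma>0$ and $q=p^k$, put $\nu(q)=q^{-\sigma}/k$ and $\Lambda(q)=\log p$. The role of the cycle index is played by the identity
\begin{equation}\label{eq:euler}
\zeta(\sigma,y):=\sum_{n\ y\text{-smooth}}n^{-\sigma}=\exp\Big(\sum_{q\in\caQ}\nu(q)\Big).
\end{equation}
Let $(Z_q(s))_{s\ge0}$, $q\in\caQ$, be independent Poisson processes with rates $\nu(q)$, and set
\[
N_s=\prod_{q\in\caQ}q^{Z_q(s)},\qquad F(\sigma)=\sigma\log x+\log\zeta(\sigma,y).
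\]
By \eqref{eq:euler}, $\bbE[N_1^{-w}]=\zeta(\sigma+w,y)/\zeta(\sigma,y)$ for $w>-\sigma$. Hence $\bbP[N_1=n]=n^{-\sigma}/\zeta(\sigma,y)$ for $y$-smooth $n$, that is,
\begin{equation}\label{eq:cond}
\bbP[N_1=n]\,(n/x)^\sigma=e^{-F(\sigma)}\qquad\text{for all }n\in S(x,y).
\end{equation}
This is our conditioning relation. Its right-hand side does not depend on $n$, whatever the value of $\sigma$.

The function $F$ is convex, with $F'=\log x-\varphi$, where $\varphi(\sigma)=\sum_{p\le y}\log p/(p^\sigma-1)$. Its minimum is attained at the \emph{saddle point} $\alpha$, defined by $\varphi(\alpha)=\log x$. Since $\varphi(2)\le-\zeta'(2)/\zeta(2)<\log2$, we have $\alpha<2$. Note also that $\sigma\varphi(\sigma)$ is decreasing, because $v/(e^v-1)$ is.

\begin{lem}\label{lem:HT}
We have $e^{F(\alpha)}\ll T\,\Psi(x,y)$, where $T=\sqrt{\alpha(1+\alpha\log y)\log x}$.
\end{lem}

\begin{proof}
By \cite[Theorem 1]{HT}, uniformly for $x\ge y\ge2$,
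\[
\Psi(x,y)=\frac{e^{F(\alpha)}}{\alpha\sqrt{2\pi F''(\alpha)}}\Big(1+O\Big(\frac1u+\frac{\log y}{y}\Big)\Big).
\]
With $v_p=\alpha\log p$ and the inequality $v/(1-e^{-v})\le1+v$, we get
\[
\alpha^2F''(\alpha)=\sum_{p\le y}\frac{v_p}{e^{v_p}-1}\cdot\frac{v_p}{1-e^{-v_p}}\le(1+\alpha\log y)\,\alpha\varphi(\alpha)=T^2.
\]
This proves the claim if both $u$ and $y$ exceed a suitable constant.

Suppose that $y$ is bounded, and let $r=\pi(y)$. Letting each prime power range up to $x^{1/r}$ shows $\Psi(x,y)\gg(\log x)^r$. On the other hand, $e^{F(\alpha)}\le e^{F(1/\log x)}\ll(\log x)^r$. The claim follows because $T^2\ge\alpha\varphi(\alpha)\ge2\varphi(2)\gg1$.

Finally, suppose that $u$ is bounded and $y$ is large. Dickman's theorem gives $\Psi(x,y)\gg x$, and Mertens' theorem gives $e^{F(\alpha)}\le e^{F(1)}\ll x\log y$. Since $\varphi(1/2)\gg\sqrt y$, we have $\varphi(1/2)>\log x$. Thus $\alpha>1/2$ and $T\gg\log y$.
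\end{proof}

We cannot afford to evaluate $\varphi$, so we introduce a substitute that does not involve primes. For $1\le j\le\log_2y$, let $B_j$ be the set of integers $m\le y$ with $2^j\le m<2^{j+1}$, and put
\[
H(\sigma)=\sum_j\frac{|B_j|}{2^{j\sigma}-1},\qquad G(\sigma)=\sum_{m=2}^y\frac1{m^\sigma-1}.
\]
Let $0<\sigma\le2$. For $m\in B_j$ we have $1\le(m^\sigma-1)/(2^{j\sigma}-1)\le1+2^\sigma$, so $G\le H\le5G$. The Chebyshev bounds $(m-1)/3\le\sum_{p\le m}\log p\le2(m-1)$ hold for all integers $m\ge1$, by \cite{RS} and inspection of small $m$. Partial summation gives $G/3\le\varphi\le2G$, and therefore
\begin{equation}\label{eq:H}
H(\sigma)/15\le\varphi(\sigma)\le2H(\sigma).
\end{equation}

We call $\sigma$ \emph{admissible} if $1/(2\ell)\le\sigma\le2$ and $H(\sigma)\le13\ell$. The algorithms only use dyadic rationals $\sigma$ with $O(\log\ell)$ digits. We also put
\[
h=\log y+\frac1\sigma,\qquad W=1+\frac1{\log y}\int_{\sqrt y}^{y}t^{-\sigma}\,\dd t,\qquad Y=1+y^{1-\sigma},\qquad D=\frac{Yh}{\log y}.
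\]
One should think of $\log N_1$ as a sum of about $W$ jumps of size about $h$.

\begin{lem}\label{lem:adm}
Let $\sigma$ be admissible.
\begin{itemize}
\item[(a)] For $s\le1$, the prime powers that make up $N_s$ can be drawn in an expected $O(1+s\ell)$ steps.
\item[(b)] We have $\alpha\ll\sigma$, $\ hW\ll\log x$ and $Y\ll W\log2W$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Draw a Poisson number of candidates, with mean $sH(\sigma)$. For each candidate, choose $j$ with probability proportional to $|B_j|/(2^{j\sigma}-1)$. Then choose $m$ uniformly in $B_j$, and choose $k\ge1$ with probability $(2^{j\sigma}-1)2^{-jk\sigma}$. If $m$ is prime, keep $m^k$ with probability $(2^j/m)^{k\sigma}/k$. Otherwise discard the candidate. By Poisson thinning, the multiplicities of the kept values $p^k$ are independent Poisson variables with means $sp^{-k\sigma}/k$.

(b) If $\sigma<\alpha$, then \eqref{eq:H} gives
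\[
\alpha\log x=\alpha\varphi(\alpha)\le\sigma\varphi(\sigma)\ll\sigma\log x.
\]
So $\alpha\ll\sigma$ in all cases. For $2\le m\le y$ we have
\[
\frac1{m^\sigma-1}\ge m^{-\sigma}\max\Big(1,\frac1{\sigma\log y}\Big)\ge\frac{h}{8\log y}\int_{m-1}^mt^{-\sigma}\,\dd t.
\]
Hence $h(W-1)\le8H(\sigma)\ll\log x$. Also $h\ll\log x$, since $\sigma\ge1/(2\ell)$.

For the last bound, put $v=(1-\sigma)\log y$, so that $Y=1+e^v$ and $W=1+\int_{1/2}^1e^{vr}\,\dd r$. The case $v\le2$ is trivial. For $v>2$ we have $W\ge e^v/(2v)$ and $\log2W\ge v/2$.
\end{proof}

Our main estimate is a local upper bound that holds simultaneously at all times $s$. Define
\[
f(t)=t^{-\sigma}\Big(\log t+\sum_{q\in\caQ,\ q\le t}\Lambda(q)\Big)\quad(t\ge1),\qquad f(t)=0\quad(t<1).
\]

\begin{prop}\label{prop:local}
There is an effective absolute constant $A\ge1$ such that, for all $0<\sigma\le2$, $0<s\le1$ and $t>0$,
\[
f(t)\le AD\qquad\text{and}\qquad\bbE[f(t/N_s)]\le\frac{AD}{\sqrt{sW}}.
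\]
Moreover, $t^{-\sigma}\min(t,y)\log t\le Yh$ for $t\ge1$.
\end{prop}

\begin{proof}
If $1\le t\le y$, then $t^{1-\sigma}\le Y$. If $t=ye^r$ with $r>0$, then
\[
yt^{-\sigma}\log t\le Y(\log y+r)e^{-\sigma r}.
\]
Since $re^{-\sigma r}\le1/\sigma$, these two bounds give the last assertion.

The powers of a given prime contribute at most $\log t$ to the sum in $f$. Hence
\[
f(t)\le t^{-\sigma}\big(1+\pi(\min(t,y))\big)\log t.
\]
By Chebyshev's bound, this is $O(Y)$ for $t\le y$, and it is $O(De^{-\sigma r/2})$ for $t=ye^r>y$. As $h\ge\max(\log y,1/\sigma)$, we obtain
\begin{equation}\label{eq:envelope}
f(t)\ll D\,t^{-1/(2h)}\qquad(t\ge1).
\end{equation}
This proves the first assertion. Let $Q$ be the supremum of the probabilities that $\log N_s$ lies in a closed interval of length $h$. Summing \eqref{eq:envelope} over consecutive intervals gives $\bbE[f(t/N_s)]\ll DQ$. It remains to show $Q\ll(sW)^{-1/2}$.

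Put $w_q=\min(1,(\log q)^2/h^2)$ and $V=\sum_q\nu(q)w_q$. Esseen's inequality \cite[Lemma 1.16]{Pet} bounds $Q$ by a constant times $h\int_{-1/h}^{1/h}|\bbE N_s^{\ii\tau}|\,\dd\tau$. We apply Jensen's inequality with the weights $\nu(q)w_q/V$ and find
\begin{align*}
Q&\ll h\int_{-1/h}^{1/h}\exp\Big(-s\sum_q\nu(q)\big(1-\cos(\tau\log q)\big)\Big)\dd\tau\\
&\le\sup_q\ h\int_{-1/h}^{1/h}\exp\Big(-sV\,\frac{1-\cos(\tau\log q)}{w_q}\Big)\dd\tau.
\end{align*}
If $\log q\le h$, the last integrand is at most $\exp(-sVh^2\tau^2/3)$. If $\log q>h$, periodicity bounds the expression by a constant times $\int_{-\pi}^\pi e^{-sV(1-\cos\theta)}\,\dd\theta$. In both cases we get $O((sV)^{-1/2})$. Since $Q\le1$, it follows that $Q\ll(1+sV)^{-1/2}$.

We now bound $V$ from below. Let $\sqrt y<p\le y$. If $\sigma\log y\ge1$, then $h\le4\log p$, and so $\nu(p)w_p\ge p^{-\sigma}/16$. Otherwise $h\le2/\sigma$ and $v=\sigma\log p<1$, and the powers of $p$ contribute at least
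\[
\sum_{k\le1/v}\frac{e^{-kv}}k\cdot\frac{k^2v^2}4\ge\frac1{32e}.
\]
Chebyshev's lower bound in dyadic intervals now gives
\[
V\gg\sum_{\sqrt y<p\le y}p^{-\sigma}\gg W-1.
\]
Therefore $1+sV\gg1+s(W-1)\ge sW$, as required.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first prepare two tools for the sampler. The first locates the saddle point by simulation, and the second multiplies the success probability of an experiment by a prescribed factor.

\subsection{Locating the saddle point}

\begin{lem}\label{lem:search}
There is a procedure, taking an expected $O(\ell(\log\ell)^2)$ steps, that always returns an admissible $\sigma$. With probability at least $9/10$, this $\sigma$ satisfies $F(\sigma)\le F(\alpha)+3$.
\end{lem}

\begin{proof}
Write $\bbP_\sigma$ for the law of the Poisson model with parameter $\sigma$. We have $\bbE_\sigma[(N_1/x)^{\sigma-\alpha}]=e^{F(\alpha)-F(\sigma)}$. Markov's inequality therefore gives
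\begin{equation}\label{eq:chernoff}
e^{F(\alpha)-F(\sigma)}\ge
\begin{cases}
\bbP_\sigma[N_1\le x]&\text{if }\sigma\le\alpha,\\
\bbP_\sigma[N_1>x]&\text{if }\sigma\ge\alpha.
\end{cases}
\end{equation}

Start from $[\sigma_-,\sigma_+]=[0,2]$ and bisect $J=\lceil\log_2(2\ell)\rceil$ times, as follows. At the midpoint $\sigma$, compute $H(\sigma)$ with error at most $1$.
\begin{itemize}
\item If the result exceeds $12\ell$, set $\sigma_-=\sigma$. In this case $H(\sigma)>11\ell>15\log x$, so $\sigma<\alpha$ by \eqref{eq:H}.
\item Otherwise $\sigma$ is admissible. Draw $\lceil8\log(10J)\rceil$ copies of $N_1$. Set $\sigma_+=\sigma$ if at least half of them are at most $x$, and set $\sigma_-=\sigma$ if not.
\end{itemize}
Return the final value of $\sigma_+$. It is admissible, since the initial value $2$ is. The bound on the cost follows from Lemma~\ref{lem:adm}(a).

By Hoeffding's inequality, the following holds with probability at least $9/10$. Whenever sampling sets $\sigma_+=\sigma$, we have $\bbP_\sigma[N_1\le x]\ge1/4$. Whenever it sets $\sigma_-=\sigma$, we have $\bbP_\sigma[N_1>x]\ge1/4$. Assume this, and recall that at the end $\sigma_+-\sigma_-\le1/\ell$, while $F'\le\log x\le\ell$.

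If $\sigma_+\le\alpha$, then $\sigma_+$ was set by sampling, and \eqref{eq:chernoff} gives $F(\sigma_+)\le F(\alpha)+\log4$. If $\sigma_-\le\alpha<\sigma_+$, then $F(\sigma_+)\le F(\alpha)+1$. If $\alpha<\sigma_-$, then $\sigma_-$ was set by sampling, and
\[
F(\sigma_+)\le F(\sigma_-)+1\le F(\alpha)+\log4+1.\qedhere
\]
\end{proof}

\subsection{Amplification}
An \emph{experiment} is a randomized procedure that either fails or returns a value. Its \emph{law} is the resulting sub-probability measure $\mu$, whose total mass we denote by $\|\mu\|$. The coin in the next proof is Huber's \cite{Hub}, with parameters simplified for our purpose.

\begin{lem}\label{lem:amp}
Let $C\ge2$ be an integer, and suppose that an experiment has a law $\mu$ with $C\|\mu\|\le1/2$. Then, without knowing $\mu$, one can perform an experiment with law $C\mu$. It uses an expected $O(C)$ runs of the given experiment and $O(C)$ further steps.
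\end{lem}

\begin{proof}
Let $a=\|\mu\|$. We first produce a coin that shows heads with probability $Ca$. Put $C_0=C$ and $C_{j+1}=(1+2^{-j-2})C_j$. Then $r_j:=C_ja\le e^{1/2}/2<5/6$ for all $j$.

Start in stage $j=0$ with a counter $i=1$. In stage $j$, repeat the following as long as $0<i<2^{j+3}$. Run the experiment. If it succeeds, decrease $i$ by one. If it fails, add $g-1$ to $i$, where $g\ge1$ is drawn with probability $(C_j-1)C_j^{-g}$.

If the stage ends with $i=0$, declare heads. Otherwise pass to stage $j+1$ with probability $(1+2^{-j-2})^{-i}$, keeping the value of $i$, and declare tails with the remaining probability.

Within stage $j$, the counter has drift $(1-r_j)/(C_j-1)\ge1/(10C)$, and its overshoot has bounded mean. By Wald's identity, the stage needs an expected $O(2^jC)$ runs. The probability of passing to the next stage is at most $(5/4)^{-8}<1/5$. So the expected total number of runs is $O(C)$. The parameters of stage $j$ have $O(j^2+\log C)$ digits, which is harmless because that stage is reached with probability at most $5^{-j}$.

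We have $a+(1-a)\bbE[r_j^g]=r_j$. Hence $r_j^i$, set to $0$ once tails is declared, is a bounded martingale, also across changes of stage. Its initial value is $Ca$, and its final value is the indicator of heads. So the coin has the required law.

On tails we fail. On heads we repeat the experiment until it succeeds and return its value. The resulting law is $C\mu$. For $a>0$ the expected number of additional runs is $Ca\cdot a^{-1}=C$, and for $a=0$ there are none.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sample}}\label{sec:sample}
Fix an admissible $\sigma$. For a $y$-smooth integer $m\le x$, put $t=x/m$ and define a measure $\mu(m,\cdot)$ on $S(x,y)$ by
\[
\mu(m,m)=t^{-\sigma}\log t,\qquad\mu(m,mq)=t^{-\sigma}\Lambda(q)\quad(q\in\caQ,\ q\le t).
\]
For $m>x$, put $\mu(m,\cdot)=0$. The total mass of $\mu(m,\cdot)$ is $f(x/m)$. We combine \eqref{eq:cond} with Chebyshev's identity $\sum_{q\mid n}\Lambda(q)=\log n$, in the manner of \cite{Hil}. For every $n\in S(x,y)$ this gives
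\begin{equation}\label{eq:uniform}
\bbE[\mu(N_1,n)]=e^{-F(\sigma)}\Big(\log\frac xn+\sum_{q\mid n}\Lambda(q)\Big)=e^{-F(\sigma)}\log x.
\end{equation}
We shall construct a cheap experiment whose law is a large multiple of this measure. All integers are stored with their factorizations, and an experiment fails as soon as its product exceeds $x$.

\smallskip
\emph{The last factor.} Choose a rational $B$ with $3AD\le B\le4AD$. We first realize the law $\mu(m,\cdot)/B$. If $m\ge x$, we fail. Otherwise let $z=\min(y,\lfloor t\rfloor)$, and choose $r$ uniformly in $\{1,\dots,z\}$.
\begin{itemize}
\item If $r=1$, return $m$.
\item If $r$ is prime, return each $mr^k$ with $k\ge1$ and $r^k\le t$ with probability $\log r/\log t$. Fail with the remaining probability.
\item If $r$ is composite, fail.
\end{itemize}
This experiment has law $\mu(m,\cdot)\,t^\sigma/(z\log t)$. Let $C$ be the number of binary digits of $y$, and retain the result with probability $t^{-\sigma}z\log t/(BC)$. This number is at most $1$ by Proposition~\ref{prop:local}, since $BC\ge Yh$. The law is now $\mu(m,\cdot)/(BC)$. As $f(t)/B\le1/3$, Lemma~\ref{lem:amp} applies and yields the law $\mu(m,\cdot)/B$ in an expected $O(\log y)$ steps.

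\smallskip
\emph{The recursion.} Let $b\ge2$ be an absolute integer constant, to be fixed below. Choose an integer $I\ge0$ with $W/(2b^2)\le b^{2I}\le2W$. For $0\le i\le I$, put
\[
s_i=b^{-2i},\qquad\kappa_i=b^{I-i}/B,\qquad\mu_i(m,\cdot)=\bbE[\mu(mN_{s_i},\cdot)].
\]
By Proposition~\ref{prop:local}, for every $m$,
\begin{equation}\label{eq:mass}
\kappa_i\|\mu_i(m,\cdot)\|\le\frac{b^{I-i}}B\cdot\frac{AD\,b^i}{\sqrt W}\le\frac{\sqrt2}3<\frac12.
\end{equation}
We define experiments $\caE_i(m)$ with law $\kappa_i\mu_i(m,\cdot)$ by downward induction on $i$.

The experiment $\caE_I(m)$ draws $N_{s_I}$ and applies the experiment for the last factor to $mN_{s_I}$. For $i<I$, consider the experiment that draws a copy $N$ of $N_{s_i-s_{i+1}}$ and then runs $\caE_{i+1}(mN)$. Since the Poisson processes have independent stationary increments, its law is $\kappa_{i+1}\mu_i(m,\cdot)$. By \eqref{eq:mass}, Lemma~\ref{lem:amp} allows us to amplify it by the factor $b$. The result is $\caE_i(m)$.

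Let $c_i$ be the supremum over $m$ of the expected number of steps of $\caE_i(m)$. Lemmas~\ref{lem:adm}(a) and \ref{lem:amp}, together with Wald's identity, give
\[
c_I\ll s_I\ell+\log y,\qquad c_i\le Kb\,(1+s_i\ell+c_{i+1})\quad(i<I).
\]
Here $K$ is an absolute constant that does not depend on $b$. We now fix $b\ge2K$, so that $Kb\le b^2/2$. Then
\begin{equation}\label{eq:cost}
c_0\le\sum_{i<I}\Big(\frac{b^2}2\Big)^{i+1}(1+b^{-2i}\ell)+\Big(\frac{b^2}2\Big)^Ic_I\ll\ell+W\log y\ll\ell,
\end{equation}
where the last step uses $W\log y\le hW\ll\log x$.

\smallskip
\emph{The success probability.} By \eqref{eq:uniform}, the experiment $\caE_0(1)$ returns every element of $S(x,y)$ with the same probability. It succeeds with probability
\begin{equation}\label{eq:success}
a(\sigma)=\kappa_0\,\Psi(x,y)\,e^{-F(\sigma)}\log x.
\end{equation}
Suppose that $F(\sigma)\le F(\alpha)+3$. Since $\alpha\ll\sigma$, the quantity $T$ of Lemma~\ref{lem:HT} satisfies $T\ll\sigma\sqrt{h\log x}$. Also $\kappa_0\gg\sqrt W\log y/(Yh)$. The other two bounds of Lemma~\ref{lem:adm}(b) now give
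\begin{equation}\label{eq:lower}
a(\sigma)\gg\frac{\sqrt W\log y}{\sigma hY}\sqrt{\frac{\log x}h}\gg\frac WY\cdot\frac{\log y}{1+\sigma\log y}\gg\frac1{\log2W}\gg\frac1{\log\ell}.
\end{equation}

\smallskip
\emph{The algorithm.} A round consists of the search in Lemma~\ref{lem:search}, followed by at most $\lceil\log\ell\rceil$ independent runs of $\caE_0(1)$. We repeat rounds until some run succeeds, and return its value.

Conditionally on the past, each run returns all elements of $S(x,y)$ with equal probability. This is true for every admissible $\sigma$, whether or not it is close to $\alpha$. So the output is exactly uniform. By \eqref{eq:lower}, each round succeeds with probability bounded away from zero. By Lemma~\ref{lem:search} and \eqref{eq:cost}, its expected cost is $O(\ell(\log\ell)^2)$. The theorem follows from Wald's identity. \qed

\subsection{Proof of Theorem \ref{thm:rand}}
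Obtain $\sigma$ from Lemma~\ref{lem:search}, and let $\lambda=\log\zeta(\sigma,y)$. By \eqref{eq:success},
\begin{equation}\label{eq:product}
\Psi(x,y)=\frac{a(\sigma)\,x^\sigma e^\lambda}{\kappa_0\log x}.
\end{equation}
We estimate the two unknowns $\lambda$ and $a(\sigma)$ separately. Let $C$ be a large absolute constant.

By \eqref{eq:euler}, the number of prime powers that make up $N_1$, counted with multiplicity, is Poisson with mean $\lambda\le H(\sigma)\le13\ell$. Its average over $\lceil C\ell\varepsilon^{-2}\rceil$ independent copies has variance at most $13\varepsilon^2/C$. Computing this average costs an expected $O(\varepsilon^{-2}\ell^2)$ steps.

Next, estimate $a(\sigma)$ by the fraction of successes in $\lceil C\varepsilon^{-2}\log\ell\rceil$ runs of $\caE_0(1)$. This costs an expected $O(\varepsilon^{-2}\ell\log\ell)$ steps. If $F(\sigma)\le F(\alpha)+3$, then by \eqref{eq:lower} the relative variance of the estimate is $O(\varepsilon^2/C)$.

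For large $C$, Chebyshev's inequality shows that the following all hold with probability at least $3/4$: the search succeeds, $\lambda$ is found with absolute error at most $\varepsilon/10$, and $a(\sigma)$ is found with relative error at most $\varepsilon/10$. We insert the two estimates into \eqref{eq:product}. \qed

\subsection{Proof of Theorem \ref{thm:det}}
We begin with the primes. The next lemma is the method of Lagarias and Odlyzko \cite{LO} run at low accuracy; compare \cite{But}.

\begin{lem}\label{lem:pi}
Given an integer $1\le t\le x$ and $\eta\in(0,1)$, one can deterministically compute a rational number in $[\pi(t),(1+\eta)\pi(t)]$ in time polynomial in $\ell$ and $1/\eta$.
\end{lem}

\begin{proof}
Let $\delta$ be a small constant multiple of $\eta/\ell$. If $t\le\delta^{-2}$, we count directly. Otherwise, since $\pi(t)\gg t/\ell$, it suffices to compute $\pi(t)$ with error $O(\delta t)$.

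Let $a_n=1/k$ if $n=p^k$, and $a_n=0$ if $n$ is not a prime power. Put $\Pi(v)=\sum_{n\le v}a_n$ and $\Pi_1(v)=\int_1^v\Pi$. With $d=\lceil\delta t\rceil$,
\[
\frac{\Pi_1(t+d)-\Pi_1(t)}d=\Pi(t)+O(d)=\pi(t)+O(\sqrt t+d)=\pi(t)+O(\delta t).
\]
So it is enough to compute $\Pi_1(v)/v^2$ with error $O(\delta^2)$, for $v=t$ and $v=t+d$.

Let $c=1+1/\ell$ and $s=c+\ii\tau$. Let $L(\tau)=\sum_na_nn^{-s}$, which is a logarithm of $\zeta(s)$. Perron's formula gives
\[
\frac{\Pi_1(v)}{v^2}=\frac1{2\pi}\int_{-\infty}^\infty L(\tau)\frac{v^{s-1}}{s(s+1)}\,\dd\tau.
\]
We have $|L|\ll\ell$, $|L'|\ll\ell$ and $|v^{s-1}|\ll1$. Hence the integrand is $O(\ell/(1+\tau^2))$, and its derivative is $O(\ell^2/(1+\tau^2))$. Truncate at $|\tau|\le\ell\delta^{-2}$, and replace the integral by a Riemann sum of mesh $\delta^2\ell^{-2}$ through $\tau=0$. The total error is $O(\delta^2)$, and it remains so if each value of $L$ is computed with error $O(\delta^2)$.

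To compute these values, use
\[
\zeta(s)=\sum_{n\le M}n^{-s}+\frac{M^{1-s}}{s-1}+O\Big(\frac{|s|}M\Big),\qquad|\zeta(s)|\ge\frac1{\zeta(c)}\ge\frac1{1+\ell},
\]
with $M=\lceil\ell^2\delta^{-4}\rceil$. This gives $\zeta(s)$ with relative error $O(\delta^2)$, and hence $L(\tau)$ modulo $2\pi\ii$ with error $O(\delta^2)$. The branch is determined, because $L(0)$ is real and $L$ changes by $O(\delta^2)$ between neighbouring nodes. The number of terms and the required precision are polynomial.
\end{proof}

By a \emph{counting function} we mean a nondecreasing function $U$ on $\{0,1,\dots,x\}$ with $U(0)=0$. The convolution of two counting functions is
\[
(U*U')(t)=\sum_{d=1}^t\big(U(d)-U(d-1)\big)\,U'(\lfloor t/d\rfloor).
\]
It corresponds to Dirichlet convolution of the increments, so it is commutative and associative. The formula shows that it is monotone in $U'$. By commutativity it is monotone in $U$ as well. Thus pointwise multiplicative approximations of counting functions can be convolved, and their error factors multiply. The following compression lemma is a variant of those in \cite{GKM,Hal}.

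\begin{lem}\label{lem:compress}
Let $0<\eta<1$, and let $U$ be a counting function whose nonzero values lie in $[1,R]$. Suppose that for each $t$ we can compute a number $\hat U(t)\in[U(t),(1+\eta)U(t)]$. Then $O(\ell\eta^{-1}\log2R)$ such evaluations suffice to construct a counting function $\tilde U$ with $O(\ell\eta^{-1}\log2R)$ jumps and
\[
U\le\tilde U\le(1+\eta)^3U.
\]
\end{lem}

\begin{proof}
Mark the points $1$ and $x$. Whenever two consecutive marked points $v<w$ satisfy $w>v+1$ and $\hat U(w)>(1+\eta)^2\hat U(v)$, mark their midpoint, rounded down.

An interval that is split satisfies $U(w)>(1+\eta)U(v)$. The intervals at a given depth of the bisection meet only at endpoints. Hence at most $1+\log R/\log(1+\eta)$ of them are split. There are $O(\ell)$ depths, which gives the bound on the number of marks.

For $t\ge1$, let $\tilde U(t)$ be the minimum of $\hat U(w)$ over the marked points $w\ge t$. This function is nondecreasing and at least $U$. The upper bound is clear at marked points. If $t$ lies strictly between consecutive marked points $v<w$, then
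\[
\tilde U(t)\le\hat U(w)\le(1+\eta)^2\hat U(v)\le(1+\eta)^3U(t).\qedhere
\]
\end{proof}

We can now prove the theorem. Consider the counting function
\[
P(t)=\sum_{p\le y}\ \sum_{k\ge1:\ p^k\le t}\frac1k=\sum_{k=1}^{\ell}\frac1k\,\pi\big(\min(y,\lfloor t^{1/k}\rfloor)\big).
\]
Expanding the exponential in \eqref{eq:euler} and comparing coefficients gives
\begin{equation}\label{eq:expformula}
\Psi(x,y)=1+\sum_{k=1}^{\ell}\frac{P^{*k}(x)}{k!}.
\end{equation}
Higher convolution powers vanish because $2^\ell>x$. For $k\le\ell$, we have $P^{*k}(t)=0$ if $t<2^k$, and $1\le P^{*k}(t)\le\ell!\,x$ otherwise.

Put $\eta=\varepsilon/(12\ell)$. By Lemma~\ref{lem:pi}, we can approximate $P(t)$ from above within a factor $1+\eta$. Since the nonzero values of $P$ are at least $1$, we may arrange that these approximations have a common denominator $E\ll1/\eta$. Let $P_1$ be the compression of $P$ given by Lemma~\ref{lem:compress}. For $2\le k\le\ell$, let $P_k$ be the compression of $P_1*P_{k-1}$. This convolution can be evaluated exactly, by summing over the jumps of $P_1$. Monotonicity and induction give
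\[
P^{*k}\le P_k\le(1+\eta)^{6k-3}P^{*k}\le(1+\varepsilon)P^{*k}.
\]
So Lemma~\ref{lem:compress} applies each time with $R=2\,\ell!\,x$, and every $P_k$ has polynomially many jumps. Its values have denominator $E^k$, and hence polynomial length. By \eqref{eq:expformula}, the number
\[
\Psi^*=1+\sum_{k=1}^\ell\frac{P_k(x)}{k!}
\]
has the required properties. \qed

\end{document}
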